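\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{obs}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PI}[2]{\langle #1 , #2 \rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\UD}{\mathcal{U}_D}
\newcommand{\AD}{\mathcal{A}_D}
\newcommand{\PP}{\Pi(\mathcal{P})}
\newcommand{\PC}{\Pi(\mathcal{C})}
\newcommand{\clran}{\overline{\mathrm{ran}}\,}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Finite products of projections and of positive contractions}
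\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{products of orthogonal projections; positive contractions;
Sebesty\'en's theorem; dilations}
\subjclass[2020]{47A68, 47A05, 47A20}

\begin{abstract}
The finite products of orthogonal projections have been described for
matrices by Kuo and Wu, and for operators of norm less than one by
Oikhberg. Here they are described for all operators on a separable
complex Hilbert space. If $1-T$ has infinite rank, then $T$ is such a
product if and only if $T$ and $T^*$ have infinite dimensional kernels
and $\|T-z\|\le|1-z|$ for all $z$ in a disk centered at $0$. Up to
absolute constants, the least number of factors is the reciprocal of
the radius of the largest such disk. The same inequality, along with
an index condition, characterizes the finite products of positive
contractions among the operators for which $1-T$ is not compact.
\end{abstract}

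\maketitle

\section{Introduction}

Which Hilbert space operators can be obtained by composing finitely
many orthogonal projections, and how many projections are needed?
What changes if the factors are allowed to be positive contractions?
The two classes of products are denoted by $\PP$ and $\PC$. Describing
them is a factorization problem of the kind surveyed by
Wu~\cite{WuSurvey}. For matrices, Kuo and Wu~\cite{KW} found that $\PP$
consists of the identity and the operators unitarily equivalent to
$1\oplus S$, with $S$ singular and $\|S\|<1$.

In infinite dimensions, the closest earlier result is due to
Oikhberg~\cite{Oik}. An operator with $\|T\|<1$ is in $\PP$ exactly
when $\ker T$ and $\ker T^*$ are infinite dimensional, and the number
of factors can be bounded in terms of $\|T\|$. This leaves out the
operators of norm one which do not split into an identity and a strict
contraction, and these include the products for which the method of
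alternating projections converges slowly. Much is known about two
factors~\cite{BhS,CM,LT}. For an arbitrary number of factors there are
two classical necessary conditions. Halperin~\cite{Halperin} showed
that $\|x-Tx\|^2\le c(\|x\|^2-\|Tx\|^2)$ for some constant $c$, and
Delyon and Delyon~\cite{DD} that the numerical range of $1-T$ lies in
a sector of half angle less than $\pi/2$ about the positive axis (see
also~\cite{BS}). No characterization covering the norm one case seems
to have been given.

It turns out that, apart from the size of the kernels, there is no
further obstruction. The two conditions together amount to
\begin{equation}\label{eq:kappa}
  |\PI{x-Tx}{x}|\le\kappa\,(\|x\|^2-\|Tx\|^2)\qquad\text{for all }x,
\end{equation}
for some $\kappa>0$, or equivalently, to $\|T-z\|\le|1-z|$ for
$|z|\le1/(2\kappa)$. Theorem~\ref{thm:P} states that if $1-T$ has
infinite rank, then $T\in\PP$ if and only if \eqref{eq:kappa} holds and
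$\ker T$ and $\ker T^*$ are infinite dimensional. Moreover, if
$\kappa(T)$ is the best constant in \eqref{eq:kappa}, the least number
of factors lies between $2\kappa(T)-1$ and $6000\,\kappa(T)$. With the
theorem of Kuo and Wu, this determines $\PP$ completely.

For positive contractions the kernels are no longer needed.
Wu~\cite{WuNormal} proved that the finite products of positive
operators are the norm limits of invertible operators, and
Phillips~\cite{Phillips} that seven factors suffice for an invertible
operator. These theorems do not provide contractive factors.
Theorem~\ref{thm:C} states that if $1-T$ is not compact, then
$T\in\PC$ if and only if \eqref{eq:kappa} holds and $T$ is not a
semi-Fredholm operator of non-zero index. For example, $-r1$ is in
$\PC$ whenever $0<r<1$, although the number of factors must grow at
least exponentially in $1/(1-r)$. When $1-T$ is compact there are
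additional obstructions to membership in $\PC$, and that case is not
settled here.

The method comes from the work of Contino, Dritschel, Maestripieri and
Marcantognini~\cite{CDMM} on products of two positive operators. They
use a theorem of Sebesty\'en~\cite{Seb} to replace the search for a
positive factor by an operator inequality, and then dilate positive
factors to projections. Applied to each factor of a long product, the
first device turns a factorization of $T$ into a path of operators
from $1$ to $T$ in which consecutive terms satisfy Sebesty\'en's
inequality. The new point is that such a path can be written down from
\eqref{eq:kappa}. The dilation then supplies the projections.

Section~\ref{sec:prelim} records these two tools.
Section~\ref{sec:nt} studies condition \eqref{eq:kappa} and constructs
a path with three steps on which both main theorems depend. The class
$\PP$ is determined in Section~\ref{sec:P}. Multiples of unitary
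operators are factored in Section~\ref{sec:unitary}, and
Section~\ref{sec:C} deduces the description of $\PC$. The last section
contains examples.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and $\HH$ is always infinite
dimensional. The bounded operators from $\KK$ to $\KK'$ form the space
$L(\KK,\KK')$, abbreviated $L(\KK)$ if $\KK'=\KK$. Projections are
orthogonal, and $P_\M$ is the projection onto the closed subspace $\M$.
Write $|X|^2=X^*X$, and for a contraction $T$, put
$D_T=(1-T^*T)^{1/2}$. If $X_1,\dots,X_k$ have a common domain,
$(X_1,\dots,X_k)$ is the column operator
$x\mapsto X_1x\oplus\dots\oplus X_kx$.

The classes $\PP\subseteq\PC$ are closed under products, adjoints,
unitary equivalence, finite direct sums, and the map
$T\mapsto T\otimes1$.

By Douglas' lemma~\cite{Douglas}, the following are equivalent:
$\ran X\subseteq\ran Y$; $XX^*\le c^2YY^*$ for some $c\ge0$; $X=YZ$ for
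some bounded $Z$. One can take $\|Z\|\le c$ and
$\ran Z\subseteq\clran Y^*$. A related elementary fact is that if
$D\ge0$ and $|\PI{Yx}{y}|\le c\|Dx\|\|Dy\|$ for all $x,y$, then $Y=DXD$
for some bounded $X$.

The contractive form of Sebesty\'en's theorem is needed. The proof is
the one in \cite[Theorem~2.1]{CDMM}.

\begin{thm}[Sebesty\'en]\label{thm:Seb}
For $X,Y\in L(\KK,\KK')$, the following are equivalent:
\begin{enumerate}
\item $Y=AX$ for a positive contraction $A$ on $\KK'$;
\item $(X-Y)^*Y\ge0$;
\item $X^*Y$ is selfadjoint and $|X-Y|^2\le|X|^2-|Y|^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The identity $|X|^2-|Y|^2-|X-Y|^2=2\re\,((X-Y)^*Y)$ shows that (ii) and
(iii) are equivalent. If (i) holds, $(X-Y)^*Y=X^*(A-A^2)X\ge0$. If (ii)
holds, then $Y^*Y\le X^*Y$. Put $R=(X^*Y)^{1/2}$. By Douglas' lemma,
$Y^*=RG$ for a contraction $G$ with range in $\clran R$. From
$R^2=Y^*X=RGX$ it follows that $GX=R$. Hence $G^*GX=G^*R=Y$.
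\end{proof}

The second tool is the classical dilation used in
\cite[Section~4]{CDMM}. If $A$ is a positive contraction on $\KK$, then
\begin{equation}\label{eq:dil}
  \tilde A=\begin{pmatrix}A&(A-A^2)^{1/2}\\(A-A^2)^{1/2}&1-A\end{pmatrix}
\end{equation}
is a projection on $\KK\oplus\KK$, and its compression to the first
summand is $A$.

Two factorization theorems are used without proof. A singular matrix
of norm less than one is a product of projections~\cite{KW}. A unitary
operator on $\HH$ is a product of four \emph{symmetries}, that is,
selfadjoint unitary operators~\cite{HK}.

\section{Nontangential contractions}\label{sec:nt}

\begin{Def}
A contraction $T$ is \emph{nontangential} if there is $\kappa\ge0$ such
that $|\PI{(1-T)x}{x}|\le\kappa\|D_Tx\|^2$ for all $x$. The least such
$\kappa$ is denoted by $\kappa(T)$.
\end{Def}

Every strict contraction is nontangential, with
$\kappa(T)\le1/(1-\|T\|)$. For any contraction,
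\begin{equation}\label{eq:re}
  2\re(1-T)=D_T^2+|1-T|^2.
\end{equation}
Thus $T$ is nontangential precisely when it satisfies both Halperin's
inequality and the sector condition of Delyon and Delyon.

\begin{lema}\label{lem:basic}
Let $\kappa>0$. An operator $T$ is a nontangential contraction with
$\kappa(T)\le\kappa$ if and only if
\begin{equation}\label{eq:disk}
  \|T-z\|\le|1-z|\qquad\text{whenever }|z|\le1/(2\kappa).
\end{equation}
In this case,
\begin{enumerate}
\item $\|(1-T)x\|^2\le(2\kappa-1)\|D_Tx\|^2$ for all $x$;
\item $T^*$ is nontangential, $\kappa(T^*)=\kappa(T)$, and
  $\ran D_{T^*}=\ran D_T$;
\item $1-T=D_TXD_T$ for some bounded $X$, and $1-T$ is compact if and
  only if $D_T$ is.
\end{enumerate}
\end{lema}

\begin{proof}
When expanded, $\|(T-z)x\|^2\le|1-z|^2\|x\|^2$ reads
\[
  2\re\big(\bar z\PI{(1-T)x}{x}\big)\le\|x\|^2-\|Tx\|^2.
\]
Maximizing over $z$ gives the equivalence. Item (i) follows from
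\eqref{eq:re}. Condition \eqref{eq:disk} is invariant under adjoints,
so $\kappa(T^*)=\kappa(T)$. Consequently
$D^2\le2\re(1-T)\le2\kappa D^2$ for both $D=D_T$ and $D=D_{T^*}$, and
Douglas' lemma gives the rest of (ii). By polarization,
$|\PI{(1-T)x}{y}|\le2\kappa\|D_Tx\|\|D_Ty\|$. This gives the
factorization in (iii). The claim about compactness follows from it
and \eqref{eq:re}.
\end{proof}

The next result is a quantitative form of the known necessary
conditions.

\begin{prop}\label{prop:nec}
A product $T$ of $n$ positive contractions is nontangential, and
$\kappa(T)\le(n+1)/2$.
\end{prop}

\begin{proof}
Let $T=A_n\cdots A_1$, $x_0=x$, $x_k=A_kx_{k-1}$ and
$a_k=x_{k-1}-x_k$. Then $p_k:=\PI{a_k}{x_k}\ge0$, and
\[
  \|D_Tx\|^2=\sum_k(\|a_k\|^2+2p_k),\qquad
  \PI{(1-T)x}{x}=\sum_kp_k+\sum_{j\le k}\PI{a_k}{a_j}.
\]
The last sum has modulus at most
$\frac12(\sum_k\|a_k\|)^2+\frac12\sum_k\|a_k\|^2
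\le\frac{n+1}2\sum_k\|a_k\|^2$.
\end{proof}

In the other direction, Theorem~\ref{thm:Seb} calls for a path from
$1$ to $T$ in which $X^*Y$ is selfadjoint for consecutive terms $X$ and
$Y$. On the line segment this fails because of $\im T$. The following
path cancels the imaginary part by means of two extra coordinates,
which are turned in opposite directions.

\begin{lema}\label{lem:three}
Let $S$ be a contraction on $\KK$, and let $G\ge0$ commute with $S^*S$
and satisfy $|\PI{(1-S)x}{x}|\le\PI{Gx}{x}$ for all $x$. Put
$\Phi=(1+G)^{-1/2}$ and $F_\pm=(\frac12(G\mp\im S))^{1/2}$. Define
$Z_j\in L(\KK,\KK^3)$ by
\begin{align*}
  Z_0&=(1,0,0), & Z_1&=(\Phi,F_+\Phi,F_-\Phi),\\
  Z_2&=(S\Phi,iF_+\Phi,-iF_-\Phi), & Z_3&=(S,0,0).
\end{align*}
Then $Z_{j-1}^*Z_j$ is selfadjoint and $|Z_j|^2\le|Z_{j-1}|^2$ for
$j=1,2,3$. Furthermore,
\[
  |Z_0-Z_1|^2\le G,\qquad|Z_1-Z_2|^2\le4G,\qquad|Z_2-Z_3|^2\le G.
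\]
\end{lema}

\begin{proof}
By hypothesis $-G\le\im S\le G$, so the operators $F_\pm$ are defined.
They satisfy $F_+^2+F_-^2=G$ and $F_+^2-F_-^2=-\im S$. Hence
\[
  Z_0^*Z_1=\Phi,\qquad Z_1^*Z_2=\Phi(\re S)\Phi,\qquad
  Z_2^*Z_3=\Phi S^*S
\]
are selfadjoint. Also $|Z_0|^2=|Z_1|^2=1$, while
$|Z_2|^2=(S^*S+G)(1+G)^{-1}$ lies between $|Z_3|^2=S^*S$ and $1$.

Since $2(1-(1+t)^{-1/2})\le t$ for $t\ge0$, one has
$|Z_0-Z_1|^2=2(1-\Phi)\le G$, and
\[
  |Z_2-Z_3|^2=(1-\Phi)S^*S(1-\Phi)+G\Phi^2
  \le(1-\Phi)^2+1-\Phi^2=2(1-\Phi)\le G.
\]
By \eqref{eq:re}, $|1-S|^2\le2G$. Therefore
$|Z_1-Z_2|^2=\Phi(|1-S|^2+2G)\Phi\le4G$.
\end{proof}

\section{The set $\PP$}\label{sec:P}

The steps in Lemma~\ref{lem:three} are too long for Sebesty\'en's
inequality. They can be subdivided along semicircles without losing
their other properties.

\begin{lema}\label{lem:arc}
Let $X,Y\in L(\KK,\KK')$, with $X^*Y$ selfadjoint and $|Y|^2\le|X|^2$,
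and let $q\in\mathbb N$. There are $Y_0,\dots,Y_q$ in
$L(\KK,\KK'\oplus\KK')$ such that $Y_0=(X,0)$, $Y_q=(Y,0)$, each
$Y_{k-1}^*Y_k$ is selfadjoint, and
\[
  |Y_k|^2\le|Y_{k-1}|^2,\qquad
  |Y_{k-1}-Y_k|^2\le\frac{\pi^2}{4q^2}|X-Y|^2.
\]
\end{lema}

\begin{proof}
With $\theta_k=k\pi/q$, set
\[
  Y_k=\tfrac12\big(X+Y+\cos\theta_k\,(X-Y),\ \sin\theta_k\,(X-Y)\big).
\]
Then $Y_{k-1}^*Y_k$ is a real linear combination of the selfadjoint
operators $X^*X$, $X^*Y$ and $Y^*Y$. The inequalities follow from
\[
  2|Y_k|^2=|X|^2+|Y|^2+\cos\theta_k\,(|X|^2-|Y|^2)
\]
and $|Y_{k-1}-Y_k|^2=\sin^2(\frac{\pi}{2q})|X-Y|^2$.
\end{proof}

\begin{prop}\label{prop:room}
Let $T$ be a nontangential contraction on an infinite dimensional
space $\KK$, and let $\kappa\ge\max\{1,\kappa(T)\}$. Then $T\oplus0$ on
$\KK\oplus\HH$ is a product of at most $1275\,\kappa$ projections.
\end{prop}

\begin{proof}
Write $D=D_T$ and $B=1-\frac12D^2$, so that $\frac12\le B\le1$ and
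$B^2\ge T^*T$. Then $S=TB^{-1}$ is a contraction, and
$G=2\kappa D^2B^{-2}$ commutes with $S^*S$. For $y=Bx$,
\[
  \PI{(1-S)y}{y}=\PI{(1-T)x}{x}-\tfrac12\PI{(1-T)x}{D^2x}
  -\tfrac12\PI{D^2x}{Bx}.
\]
By Lemma~\ref{lem:basic}(i), this has modulus at most
\[
  \big(\kappa+\tfrac12\sqrt{2\kappa-1}+\tfrac12\big)\|Dx\|^2
  \le2\kappa\|Dx\|^2=\PI{Gy}{y}.
\]
So Lemma~\ref{lem:three} applies to $S$ and $G$. Note that
$BGB=2\kappa D^2$.

Let $q=\lceil158\kappa\rceil\ge16\pi^2\kappa$ and $m=4q$. Apply
Lemma~\ref{lem:arc} to the three pairs $Z_{j-1}B$, $Z_jB$, with $q$,
$2q$ and $q$ steps respectively. Joining the paths gives
$Y_0,\dots,Y_m\in L(\KK,\KK^6)$ such that $Y_0=(B,0,\dots,0)$,
$Y_m=(T,0,\dots,0)$, each $Y_{k-1}^*Y_k$ is selfadjoint, and
\[
  |Y_k|^2\le|Y_{k-1}|^2,\qquad
  |Y_{k-1}-Y_k|^2\le\frac{\pi^2\kappa}{2q^2}D^2\le\frac1{8m}D^2.
\]

One more coordinate, which shrinks steadily, now provides the decrease
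required by Theorem~\ref{thm:Seb}. Put $\rho_k=\frac12-\frac k{4m}$ and
$X_k=(Y_k,\rho_kD)\in L(\KK,\KK^7)$. Then $X_{k-1}^*X_k$ is
selfadjoint, and since $\rho_k\ge\frac14$,
\[
  |X_{k-1}|^2-|X_k|^2-|X_{k-1}-X_k|^2
  \ge\Big(2\rho_k(\rho_{k-1}-\rho_k)-\frac1{8m}\Big)D^2\ge0.
\]
In addition, for $J=(1,0,\dots,0)\in L(\KK,\KK^7)$,
\[
  (J-X_0)^*X_0=B-B^2-\tfrac14D^2=\tfrac12D^2(B-\tfrac12)\ge0.
\]
By Theorem~\ref{thm:Seb}, there are positive contractions
$A_0,\dots,A_m$ on $\KK^7$ with $X_m=A_m\cdots A_0J$. Thus
$T=J^*A_m\cdots A_0J$.

On $\KK^7\oplus\KK^7$, let $P$ be the projection onto the first summand
and $Q$ the projection onto the first copy of $\KK$. With the dilations
in \eqref{eq:dil},
\[
  T\oplus0=Q\tilde A_mP\tilde A_{m-1}P\cdots P\tilde A_0Q.
\]
There are $2m+3\le8\cdot159\kappa+3\le1275\kappa$ factors, and
$\KK^{13}$ can be identified with $\HH$.
\end{proof}

In general, $\ker T$ and $\ker T^*$ may intersect trivially, so that
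$T$ has no zero summand. This is handled by the familiar device of
turning a subspace through a right angle with many projections; see,
for example,~\cite{KP}.

\begin{thm}\label{thm:P}
Let $T\in L(\HH)$, $T\ne1$. Then $T$ is a finite product of projections
if and only if it is a nontangential contraction and one of the
following holds:
\begin{enumerate}
\item $\dim\ker T=\dim\ker T^*=\infty$;
\item $1-T$ has finite rank and $\ker T\ne\{0\}$.
\end{enumerate}
In case \textup{(i)}, the least number $n(T)$ of factors satisfies
\[
  2\kappa(T)-1\le n(T)\le6000\,\kappa(T).
\]
\end{thm}

\begin{proof}
Suppose that $T=P_n\cdots P_1$, with every $P_j\ne1$.
Proposition~\ref{prop:nec} shows that $T$ is nontangential and that
$n\ge2\kappa(T)-1$. If every $\ker P_j$ is finite dimensional, (ii)
holds. Otherwise, let $j$ be the first index with
$\dim\ker P_j=\infty$. The subspace $\bigcap_{k<j}\ran P_k$ has finite
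codimension, so its intersection with $\ker P_j$ is infinite
dimensional. This intersection lies in $\ker T$. The same argument
applies to $T^*$, and (i) holds.

Conversely, let $T$ be nontangential, and write $\kappa=\kappa(T)$ and
$D=D_T$. Assume (ii). The fixed vectors of a contraction form a
reducing subspace, so $T=1\oplus S$, where $S$ is a singular matrix
with no non-zero fixed vector. By Lemma~\ref{lem:basic}(i), $\|S\|<1$.
Hence $T\in\PP$ by the theorem of Kuo and Wu.

Now assume (i). Testing on $\ker T$ gives $\kappa\ge1$. By choosing
orthonormal vectors alternately from the two kernels, find mutually
orthogonal, infinite dimensional closed subspaces
$\E_1\subseteq\ker T$ and $\E_2\subseteq\ker T^*$. Let $Q_j=P_{\E_j}$,
let $\KK=\E_1^\perp$, and let $V$ be a partial isometry with initial
space $\E_1$ and final space $\E_2$. Put $p=\lceil13\kappa\rceil$ and
$r=\cos^p(\frac{\pi}{2p})$. Then
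$r^2\ge1-\frac{\pi^2}{4p}\ge1-\frac1{5\kappa}$, and so
\[
  r^{-2}-1\le\frac1{4\kappa},\qquad r^{-1}\le\frac98.
\]

Define $T_0=(1-Q_1)T+r^{-1}VT$. The two terms have ranges in
$\KK\ominus\E_2$ and $\E_2$, respectively, and both vanish on $\E_1$.
Thus $T_0=T_0|_\KK\oplus0$ on $\KK\oplus\E_1$. For $x\in\KK$, one has
$Q_1(1-T)x=-Q_1Tx$ and $Q_2(1-T)x=Q_2x$. By Lemma~\ref{lem:basic}(i),
\[
  \|Q_1Tx\|^2+\|Q_2x\|^2\le2\kappa\|Dx\|^2.
\]
Consequently, for $x\in\KK$,
\begin{align*}
  \|x\|^2-\|T_0x\|^2&=\|Dx\|^2-(r^{-2}-1)\|Q_1Tx\|^2
     \ge\tfrac12\|Dx\|^2,\\
  |\PI{(1-T_0)x}{x}|&\le|\PI{(1-T)x}{x}|+r^{-1}\|Q_1Tx\|\|Q_2x\|
     \le\tfrac{17}8\kappa\|Dx\|^2.
\end{align*}
So $T_0|_\KK$ is a nontangential contraction with constant at most
$17\kappa/4$. By Proposition~\ref{prop:room}, $T_0$ is a product of at
most $5419\kappa$ projections.

For $1\le k\le p$, let $R_k$ be the projection onto
\[
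  (\KK\ominus\E_2)\oplus
  \big\{\cos(\tfrac{k\pi}{2p})\,Ve+\sin(\tfrac{k\pi}{2p})\,e:
  e\in\E_1\big\}.
\]
The product $R_p\cdots R_1$ fixes $\KK\ominus\E_2$ and sends $Ve$ to
$re$ for $e\in\E_1$. Therefore $R_p\cdots R_1T_0=(1-Q_1)T+Q_1T=T$.
Since $p\le14\kappa$, the upper bound follows.
\end{proof}

\begin{cor}
Suppose that $T\in L(\HH)$ is in the weak operator closure of the
convex hull of the products of $n$ positive contractions. Then
$T\oplus0$ on $\HH\oplus\HH$ is a product of at most $638(n+1)$
projections.
\end{cor}

\begin{proof}
For $\kappa=(n+1)/2$, the operators satisfying \eqref{eq:disk} form a
convex set which is closed in the weak operator topology. Apply
Propositions~\ref{prop:nec} and~\ref{prop:room}.
\end{proof}

\section{$\PC$ and multiples of unitary operators}\label{sec:unitary}

The paths used so far occupy extra coordinates, and room for these was
found in the kernel. An invertible operator has no such room. The
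substitute comes from triangular matrices. The next lemma is a version
of the classical formula for one sweep of a successive relaxation
method, proved here with Sebesty\'en's theorem.

\begin{lema}\label{lem:tri}
Let $C$ be a lower triangular $n\times n$ matrix with $\|C\|<1$ and
non-negative diagonal entries. Put $Z=(1-C)(1+C)^{-1}$ and
$V=(\re Z)^{1/2}$. Then
\[
  \Theta(C):=1-V(1+C)V
\]
is a product of $n$ positive contractions, and it has the same
singular values as $C$.
\end{lema}

\begin{proof}
Since $\re Z=(1+C)^{-1}(1-CC^*)(1+C^*)^{-1}$, the matrix $V$ is
defined, and $N=(1+C)V$ satisfies $NN^*=1-CC^*$. Also
$V=\frac12(1+Z)N$. Hence
\[
  1-|\Theta(C)|^2=N^*V+VN-N^*(\re Z)N=N^*N,
\]
which proves the claim about singular values.

Let $E_k$ be the projection onto the first $k$ coordinates, and put
$e_k=E_k-E_{k-1}$ and $X_k=1-VE_kN$. Then $X_0=1$ and $X_n=\Theta(C)$.
The matrix $Z$ is lower triangular, with diagonal entries
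$z_k\in(0,1]$. So the $k$th rows of $\frac12(1+Z)$ and $(\re Z)E_k$
agree off the diagonal, and
\[
  (X_{k-1}-X_k)^*X_k=N^*e_k\big(\tfrac12(1+Z)-(\re Z)E_k\big)N
  =\tfrac12(1-z_k)N^*e_kN\ge0.
\]
Now apply Theorem~\ref{thm:Seb}.
\end{proof}

The aim is to make $\Theta(C)$ nearly unitary but far from the
identity. This is possible because an analytic function can have small
real part and large imaginary part.

\begin{thm}\label{thm:rU}
If $U\in L(\HH)$ is unitary and $0\le r<1$, then $rU\in\PC$.
\end{thm}

\begin{proof}
Fix $0<\epsilon\le\frac14$ with $e^{-64\epsilon}\ge r$. The partial
sums of $\sum_k k^{-1}\sin k\theta$ are uniformly bounded. So for large
$d$, the polynomial
\[
  h(z)=i\pi\Big(\sum_{k=1}^d\frac1k\Big)^{-1}\sum_{k=1}^d\frac{z^k}k
\]
satisfies $|\re h|<\epsilon$ on the closed unit disk. Also $h(0)=0$ and
$h(1)=i\pi$. For $t\in[0,1]$, put $c_t=\exp(-\epsilon+th)$. Then
$e^{-2\epsilon}<|c_t|<1$ on the closed disk.

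Let $S_n$ be the lower triangular nilpotent shift on $\mathbb C^n$, and
let $C_t=c_t(S_n)$. The diagonal entries of $C_t$ equal
$e^{-\epsilon}$. By von Neumann's inequality,
$\|C_t\|\le\|c_t\|_\infty<1$ and $\|C_t^{-1}\|\le e^{2\epsilon}$. By
Lemma~\ref{lem:tri}, $\Theta_t:=\Theta(C_t)$ is in $\PC$ and
$e^{-2\epsilon}\le|\Theta_t|\le1$. The unitary matrices
$W_t=\Theta_t|\Theta_t|^{-1}$ depend continuously on $t$, and
\[
  W_0=1,\qquad\|W_t-\Theta_t\|\le2\epsilon,\qquad
  e^{-2\epsilon}W_t=\Theta_t\,(e^{-2\epsilon}|\Theta_t|^{-1})\in\PC.
\]

Take $t=1$, and let $Z$ and $V$ be associated with $C_1$ as in the
lemma. Put $\gamma=c_1(1)=-e^{-\epsilon}$,
$\zeta=(1-\gamma)/(1+\gamma)>0$ and $y_n=n^{-1/2}(1,\dots,1)$. As
$n\to\infty$, both $(S_n-1)y_n$ and $(S_n^*-1)y_n$ tend to $0$. Hence
so do $(C_1-\gamma)y_n$ and $(C_1^*-\gamma)y_n$. The norms
$\|(1+C_1)^{-1}\|$ are bounded independently of $n$, so
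$(\re Z-\zeta)y_n\to0$, and therefore $(V-\zeta^{1/2})y_n\to0$. Since
$1-\zeta(1+\gamma)=\gamma$, it follows that
$(\Theta_1-\gamma)y_n\to0$. As $\gamma+2\epsilon<0$, one can fix
$n\ge2$ with $\re\PI{W_1y_n}{y_n}<0$.

The least eigenvalue of $\re W_t$ is then $1$ at $t=0$ and negative at
$t=1$, so it vanishes for some $t$. For this $t$, one of $\pm i$ is an
eigenvalue of $W_t$. The unitary $W=W_t^2\oplus1$ on $\mathbb C^{n+1}$
satisfies $e^{-4\epsilon}W\in\PC$, and there are orthonormal vectors
$u,v$ with $Wu=-u$ and $Wv=v$. Let $\sigma$ be the symmetry which
exchanges $u$ and $v$ and fixes $\{u,v\}^\perp$. Then
$W\sigma W^*\sigma$ is $-1$ on the span of $u$ and $v$, and $1$ on its
complement. Also $e^{-8\epsilon}W\sigma W^*\sigma\in\PC$.

Tensoring with $1_\HH$ shows that $e^{-8\epsilon}\Sigma\in\PC$ for
every symmetry $\Sigma$ on $\HH$ with two infinite dimensional
eigenspaces. An arbitrary symmetry $\Sigma$ on $\HH$ is a product of
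two of these. Indeed, split an infinite dimensional eigenspace of
$\Sigma$ as $\M\oplus\N$, with both summands infinite dimensional, and
use $1-2P_\M$ and $(1-2P_\M)\Sigma$. By the theorem of Halmos and
Kakutani, $e^{-64\epsilon}U\in\PC$, and so $rU\in\PC$.
\end{proof}

The factorization just obtained is very long, and this cannot be
avoided. The reason is the logarithmic bound for triangular
truncation~\cite{KwP}, whose role in relaxation methods was identified
by Oswald~\cite{Oswald}.

\begin{prop}\label{prop:exp}
Let $T$ be an invertible product of $n$ positive contractions, and put
$\delta=\|D_T\|^2$ and $\ell=\lceil\log_2n\rceil$. If
$5\delta\ell\le1$, then $\|1-T\|\le2\delta$. In particular, for
$\frac12<r<1$, any factorization of $-r1$ into positive contractions
has more than $2^{\kappa/10-1}$ factors, where
$\kappa=\kappa(-r1)=1/(1-r)$.
\end{prop}

\begin{proof}
Let $T=A_n\cdots A_1$ and $K_j=1-A_j$. The factor $A_1$ is bounded
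below, hence invertible, and inductively so is every $A_j$. Since all
factors are contractions, $\|A_j^{-1}\|\le\|T^{-1}\|$. Hence
$\|K_j\|\le1-\sqrt{1-\delta}\le\delta$.

Fix $k\le n$. Let $V=(K_1^{1/2},\dots,K_k^{1/2})$ and
$s_k=\|V\|^2=\|K_1+\dots+K_k\|$. For a unit vector $x$, put
$x_j=A_j\cdots A_1x$ and $a=(K_j^{1/2}x_{j-1})_{j\le k}$. Since
$K_j\le1-A_j^2$, one has $\|a\|^2\le\delta$. The identities
$x-x_j=\sum_{i\le j}K_ix_{i-1}$ give
\[
  x-x_k=V^*a,\qquad Vx=(1+L)a,
\]
where $L$ is the strictly lower triangular part of the block matrix
$VV^*$. Repeated bisection writes $L$ as a sum of at most $\ell$
operators, each an orthogonal sum of rectangular blocks of $VV^*$. So
$\|L\|\le\ell s_k$, and $s_k\le\delta(1+\ell s_k)^2$.

If $s_{k-1}\le4\delta$, then $s_k\le5\delta$, and the last inequality
improves this to $s_k\le4\delta$. Starting from $s_0=0$ gives
$s_n\le4\delta$, and so $\|1-T\|\le(s_n\delta)^{1/2}\le2\delta$. For
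$T=-r1$ with $r>\frac12$, one has $\delta=1-r^2\le2/\kappa$ and
$\|1-T\|=1+r>2\delta$. Thus $\ell>\kappa/10$.
\end{proof}

\section{$\PC$ -- the non-compact case}\label{sec:C}

Fix a positive operator $D\in L(\HH)$ which is not compact. By the
spectral theorem, $\ran D$ contains an infinite dimensional closed
subspace $\M$. Let
\[
  \UD=\{U\in L(\HH)\text{ unitary}:1-U=DXD\text{ for some }X\in L(\HH)\}.
\]
This is a group, since
$1-U_1U_2=(1-U_1)+(1-U_2)-(1-U_1)(1-U_2)$ and $\UD$ is closed under
adjoints. If $1-U=DXD$, then $UD=D(1-XD^2)$. So every $U\in\UD$ maps
$\ran D$ onto itself.

\begin{Def}
A unitary operator is \emph{$D$-local} if it is the identity on
$\St^\perp$ for some closed subspace $\St\subseteq\ran D$.
\end{Def}

For such a unitary $U$, one has $1-U=P_\St(1-U)P_\St$, and so $U\in\UD$
by Douglas' lemma. The subspace $\St$ can be taken infinite
dimensional, since a finite dimensional $\St$ may be replaced by
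$\St+\M$. The path from Lemma~\ref{lem:three} is now used a second
time.

\begin{lema}\label{lem:gen}
Every $U\in\UD$ is a product of six $D$-local unitary operators.
\end{lema}

\begin{proof}
Choose orthonormal sequences $(e_n)$ and $(f_n)$ in $\M$ such that
every $f_n$ is orthogonal to every $e_m$ and every $Ue_m$. This can be
done by choosing the vectors alternately, as each is subject to only
finitely many linear conditions. Let $\sigma_1$ be the symmetry which
exchanges $Ue_n$ with $f_n$ for all $n$, and fixes the vectors
orthogonal to these. Define $\sigma_2$ in the same way, exchanging
$f_n$ with $e_n$. Both are $D$-local. The unitary
$U'=\sigma_2\sigma_1U\in\UD$ is the identity on the closed span $\E$ of
the vectors $e_n$.

Write $\KK=\E^\perp$ and $U'=S\oplus1$ on $\KK\oplus\E$. Both summands
are infinite dimensional, so $\E$ can be identified with $\KK^2$ and
$\HH$ with $\KK^3$. Let $1-U'=DXD$ and $G=\|X\|\,P_\KK D^2|_\KK$. For
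$x,y\in\KK$,
\[
  |\PI{(1-S)x}{y}|\le\|G^{1/2}x\|\|G^{1/2}y\|,
\]
so $1-S=G^{1/2}X'G^{1/2}$ for some bounded $X'$. Since
$\E\subseteq\ran D$,
\begin{equation}\label{eq:ranG}
  \ran G^{1/2}\subseteq\ran(P_\KK D)\subseteq\ran D.
\end{equation}

Apply Lemma~\ref{lem:three} to $S$ and $G$. As $S^*S=1$, the operators
$Z_j:\KK\to\HH$ are isometries. As $Z_{j-1}^*Z_j$ is selfadjoint,
$(Z_{j-1}-Z_j)^*(Z_{j-1}+Z_j)=0$. So if $\St_j=\clran(Z_{j-1}-Z_j)$,
the symmetry $\Sigma_j=1-2P_{\St_j}$ satisfies $\Sigma_jZ_{j-1}=Z_j$.

To see that $\St_j\subseteq\ran D$, put $\Psi=(1+(1+G)^{1/2})^{-1}$, so
that $1-\Phi=G^{1/2}\Psi G^{1/2}\Phi$. For $x\in\KK$, let
$v=G^{1/2}\Phi x$. The component of $(Z_{j-1}-Z_j)x$ in $\E$ has norm
$\|v\|$ for $j=1,3$, and $\sqrt2\|v\|$ for $j=2$. Its component in
$\KK$ is $\Gamma_jv$, where
\[
  \Gamma_1=G^{1/2}\Psi,\qquad\Gamma_2=G^{1/2}X',\qquad
  \Gamma_3=-SG^{1/2}\Psi.
\]
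Each $\Gamma_j$ has range in $\ran D$, by \eqref{eq:ranG} and the
invariance of $\ran D$ under $U'$. If $(Z_{j-1}-Z_j)x_n\to w$, the
corresponding vectors $v_n$ form a Cauchy sequence, with limit $v$,
say. Then $w\in\Gamma_jv+\E\subseteq\ran D$, as claimed.

Thus each $\Sigma_j$ is $D$-local. Finally,
$\Sigma_3\Sigma_2\Sigma_1$ agrees with $U'$ on $\KK$, so
$U''=\Sigma_1\Sigma_2\Sigma_3U'$ is the identity on $\E^\perp$ and is
$D$-local. Hence $U=\sigma_1\sigma_2\Sigma_3\Sigma_2\Sigma_1U''$ is the
required factorization.
\end{proof}

Let $\AD$ be the set of positive contractions $A$ on $\HH$ such that
$1-A\ge cD^2$ for some $c>0$.

\begin{prop}\label{prop:UA}
If $U\in\UD$ and $A\in\AD$, then $UA\in\PC$.
\end{prop}

\begin{proof}
Suppose first that $U$ is $D$-local, with an infinite dimensional
subspace $\St$ as in the definition. By Douglas' lemma, $P_\St$ is
dominated by a multiple of $D^2$. So there is $r\in(0,1)$ for which
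$B=1-(1-r)P_\St$ satisfies $A\le B^2$. Then
\[
  UA=(UB)(B^{-1}AB^{-1})B.
\]
The last two factors are positive contractions, and
$UB=rU|_\St\oplus1$ is in $\PC$ by Theorem~\ref{thm:rU}.

The set $\AD$ is closed under square roots, since
$1-A^{1/2}\ge\frac12(1-A)$. It is also invariant under conjugation by
any $U\in\UD$, since $\ran(UD)=\ran D$ implies that $UD^2U^*$ dominates
a positive multiple of $D^2$. Suppose that $U_1,U_2\in\UD$ satisfy the
conclusion for all $A\in\AD$. Then so does their product, because
\[
  U_1U_2A=\big(U_1\,(U_2A^{1/2}U_2^*)\big)\big(U_2A^{1/2}\big).
\]
Lemma~\ref{lem:gen} finishes the proof.
\end{proof}

\begin{thm}\label{thm:C}
Let $T\in L(\HH)$, and suppose that $1-T$ is not compact. The following
are equivalent:
\begin{enumerate}
\item $T$ is a finite product of positive contractions;
\item $T$ is a nontangential contraction, and is not a semi-Fredholm
  operator of non-zero index.
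\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): By Proposition~\ref{prop:nec}, $T$ is
nontangential. Suppose that $T=A_n\cdots A_1$ is left invertible modulo
the compact operators. Then so is $A_1$. Being selfadjoint, $A_1$ is
Fredholm of index zero, and $A_n\cdots A_2$ is again left invertible
modulo the compact operators. By induction, $T$ is Fredholm of index
zero. For right invertibility, take adjoints.

(ii) $\Rightarrow$ (i): By Lemma~\ref{lem:basic}, $D=D_T$ is not
compact. Assume first that $\dim\ker T=\dim\ker T^*$, so that $T=U|T|$
with $U$ unitary. By Lemma~\ref{lem:basic} and Douglas' lemma,
$1-T=DXD$ and $UD=D_{T^*}U=DY$ for some bounded $X$ and $Y$. Hence
\[
  1-U=(1-T)-U(1-|T|)=D\big(X-Y(1+|T|)^{-1}\big)D,
\]
and $U\in\UD$. Also $1-|T|\ge\frac12D^2$, so $|T|\in\AD$. By
Proposition~\ref{prop:UA}, $T\in\PC$.

Now assume that the kernels have different dimensions. Passing to
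$T^*$ if necessary, suppose that $\dim\ker T<\dim\ker T^*$. By (ii),
$\ran T$ is not closed. The plan is to write $T$ as a projection times
an injective operator with dense range. Products of this kind appear
among the examples in \cite[Section~4]{CDMM}.

Let $\E$ be the spectral subspace of $|T|$ for $[0,\frac12]$. There is
an orthonormal sequence $(e_n)$ in $\E\ominus\ker T$ with
$\|Te_n\|\le2^{-n}$. Every $x$ in $\ran T^*=\ran|T|$ then satisfies
$\PI{x}{e_n}=O(2^{-n})$. Partition $\mathbb N$ into infinite sets
$I_1,I_2,\dots$, and put $f_j=\sum_{n\in I_j}e_n/n$. The $f_j$ are
mutually orthogonal, and the decay condition shows that their closed
span meets $\ran T^*$ only in $0$. Adjoining a suitable number of them
to $\ker T$ gives a closed subspace $\N$ with
\[
  \ker T\subseteq\N\subseteq\E,\qquad\N\cap\ran T^*=\{0\},\qquad
  \dim\N=\dim\ker T^*.
\]

Let $V$ be a partial isometry with initial space $\N$ and final space
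$\ker T^*$, and set $T_1=T+\frac12V$. Then
$|T_1|^2=|T|^2+\frac14P_\N$, so $T_1$ is injective. If $T_1^*y=0$, then
$T^*y=-\frac12V^*y$ lies in $\N\cap\ran T^*$. So $T^*y=V^*y=0$, and
$y=0$.

Since $P_\N\le P_\E\le\frac43D^2$, one has
$1-T_1^*T_1\ge\frac23D^2$. Since $V^*x=V^*(1-T)x$,
\[
  |\PI{Vx}{x}|\le\|P_\N x\|\,\|(1-T)x\|,
\]
and by Lemma~\ref{lem:basic}(i) this is at most a constant times
$\|Dx\|^2$. Thus $T_1$ is a nontangential contraction and $D_{T_1}$ is
not compact. By the first case, $T_1\in\PC$. Therefore
$T=P_{\clran T}T_1\in\PC$.
\end{proof}

\begin{cor}
Let $T\in L(\HH)$ be invertible, or more generally, not semi-Fredholm
of non-zero index. For every $c>\|T\|$, there are positive operators
$A_1,\dots,A_n$ with $T=A_n\cdots A_1$ and $\prod_j\|A_j\|\le c$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:C} to the strict contraction $T/c$, and multiply
one of the factors by $c$.
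\end{proof}

\section{Examples}

\begin{Example}\label{ex:normal}
For a normal contraction $T\ne1$,
\[
  \kappa(T)=\sup\Big\{\frac{|1-\lambda|}{1-|\lambda|^2}:
  \lambda\in\sigma(T),\ \lambda\ne1\Big\},
\]
and $T$ is nontangential exactly when the supremum is finite. One
inequality follows from the spectral theorem, and the other by testing
on approximate eigenvectors. So a normal operator with infinite
dimensional kernel is a product of projections if and only if its
spectrum lies in a Stolz region
$\{\lambda:|1-\lambda|\le\kappa(1-|\lambda|^2)\}$ for some $\kappa>0$.
In particular, $-r1\oplus0$ on $\HH\oplus\HH$ needs on the order of
$1/(1-r)$ projections, in contrast with Proposition~\ref{prop:exp}.
\end{Example}

\begin{Example}
Neither classical condition suffices alone, even when both kernels are
infinite dimensional. If $U$ is the bilateral shift, then
$T=\frac12(1+U)\oplus0$ on $\HH\oplus\HH$ satisfies $|1-T|^2=D_T^2$,
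but $T\notin\PC$ by Example~\ref{ex:normal}. The operator
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on
$\HH\oplus\HH$ has numerical radius $\frac12$, and so satisfies the
sector condition. It preserves the norm of a vector which it does not
fix, so it is not in $\PC$ either.
\end{Example}

\begin{Example}
Let $A$ be a densely defined, possibly unbounded operator on $\HH$ such
that $1+A$ is surjective and $|\PI{Ay}{y}|\le c\re\PI{Ay}{y}$ on its
domain, where $c>0$. Put $T=(1+A)^{-1}$. For $x=(1+A)y$,
\[
  \PI{(1-T)x}{x}=\PI{Ay}{y}+\|Ay\|^2,\qquad
  \|D_Tx\|^2=2\re\PI{Ay}{y}+\|Ay\|^2.
\]
Hence $\kappa(T)\le\max\{1,c/2\}$. So $T\oplus0$ on $\HH\oplus\HH$ is a
product of projections, with the number of factors bounded in terms of
$c$ alone. Unless $A$ is a compact operator, $1-T$ is not compact. In
that case $T$, being injective with dense range, is itself a finite
product of positive contractions.
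\end{Example}

\begin{Example}
The assumption that $1-T$ is not compact cannot be dropped from
Theorem~\ref{thm:C}. The operator $T=-\frac12\oplus1$ on
$\mathbb C\oplus\HH$ is invertible and nontangential. A positive
contraction fixes any vector whose norm it preserves. So in a
factorization of $T$, every factor would have the form $a\oplus1$ with
$a\ge0$, which is impossible. The same argument shows that for a matrix
$S$, the operator $S\oplus1$ is in $\PC$ if and only if $S$ is. The
case left open therefore contains the problem of describing the
products of positive contractive matrices.
\end{Example}

\end{document}
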